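\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sln}{\mathfrak{sl}_n}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Arbitrary mappings preserving at least one eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be any map on the $n\times n$ matrices over a field such that $F(0)=0$ and $F(x)-F(y)$ always shares an eigenvalue with $x-y$. We prove that $F(x)=uxu^{-1}$ or $F(x)=ux^tu^{-1}$ for a fixed invertible $u$. The only exception is the case of $2\times2$ matrices over the field with two elements. Costara and Repov\v{s} obtained this conclusion for Lipschitz and $\mathcal C^1$ maps on complex matrices. Over an infinite field, $F$ need only be defined on a Zariski dense set. Over the complex field, sharing the modulus of one eigenvalue gives the same conclusion up to a unimodular factor and complex conjugation. We extend this last result to matrix-valued maps on a class of Banach algebras, in a form which contains the Kowalski--S\l odkowski theorem.
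\end{abstract}

\section{Introduction and statement of results}

A recurring question in the theory of preservers is how little spectral information suffices to identify the automorphisms and antiautomorphisms of a matrix algebra. Let $\M_n(K)$ be the algebra of $n\times n$ matrices over a field $K$, and put $\M_n=\M_n(\C)$. We write $P_x$ for the characteristic polynomial of $x$, and $\sigma(x)$ for the set of its roots in an algebraic closure of $K$. A map $J$ on $\M_n(K)$ will be called \emph{standard} if there is an invertible $u\in\M_n(K)$ such that
\begin{equation}\label{std}
J(x)=uxu^{-1}\quad\text{for all }x\qquad\text{or}\qquad J(x)=ux^tu^{-1}\quad\text{for all }x.
\end{equation}
Marcus and Moyls \cite{MM} showed that linear eigenvalue preservers on $\M_n$ are standard. Akbari and Aryapoor \cite{AA} showed that, for linear maps over an infinite field, preserving one eigenvalue of each matrix is enough.

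The model for results without linearity is the theorem of Kowalski and S\l odkowski \cite{KS}: if $\B$ is a complex unital Banach algebra and $f:\B\to\C$ satisfies $f(0)=0$ and $f(x)-f(y)\in\sigma(x-y)$ for all $x,y$, then $f$ is a character. No regularity is required of $f$. Mr\v{c}un \cite{Mr} proved that a Lipschitz map $F$ on $\M_n$ with $F(0)=0$ and $\sigma(F(x)-F(y))\subseteq\sigma(x-y)$ is standard. Costara and Repov\v{s} weakened the inclusion to
\begin{equation}\label{one}
\sigma(F(x)-F(y))\cap\sigma(x-y)\neq\varnothing .
\end{equation}

\begin{thm}[{\cite[Theorem 1.4]{CRe}}]\label{old}
A Lipschitz map $F:\M_n\to\M_n$ which vanishes at $0$ and satisfies \eqref{one} for all $x,y$ is standard.
\end{thm}

They also proved this for $\mathcal C^1$ maps on a domain containing $0$. In Mr\v{c}un's theorem, the Lipschitz condition was later replaced with continuity by Costara \cite{Co}, who also treated the reverse inclusion, and with surjectivity by Bendaoud, Douimi and Sarih \cite{BDS}. Dolinar, Hou, Kuzma and Qi \cite{DHKQ} then removed it altogether. These later results assume an inclusion of spectra. Condition \eqref{one} controls only one eigenvalue, which may vary arbitrarily with the pair $(x,y)$.

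We shall use the fact that \eqref{one} is a polynomial equation, namely the vanishing of a resultant. It therefore passes to the Zariski closure of the graph of $F$. However irregular $F$ may be, this closure has a branch given by power series. The following lemma makes this precise, and takes the place of Rademacher's theorem in the proof of Theorem \ref{old}.

\begin{lem}\label{branch}
Let $K$ be algebraically closed, and let $\Gamma\subseteq K^N\times K^M$ have Zariski dense projection on $K^N$. Let $R$ be a polynomial such that $R(v-v')=0$ for all $v,v'\in\Gamma$. Then there is a tuple of formal power series in $z=(z_1,\dots,z_N)$,
\[
s(z)=\bigl(x_0+(z_1^e,\dots,z_N^e),\ a_0+\varphi(z)\bigr),\qquad\varphi(0)=0,
\]
where $e$ is $1$ or a power of the positive characteristic of $K$, such that
\begin{equation}\label{br}
R(s(z)-s(w))=0\qquad\text{and}\qquad R(s(z)-v)=0\quad(v\in\Gamma).
\end{equation}
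Here $w$ is a second tuple of variables.
\end{lem}

This leads to the following theorem. For $K=\C$ it applies to every set with nonempty interior or positive measure, and also to countable sets such as $\M_n(\mathbb Z)$.

\begin{thm}\label{dense}
Let $K$ be an infinite field and let $S\subseteq\M_n(K)$ be Zariski dense. If $F:S\to\M_n(K)$ is any map satisfying \eqref{one} for all $x,y\in S$, then $F(x)=J(x)+c$ on $S$, with $J$ standard and $c\in\M_n(K)$.
\end{thm}

Finite fields need a different argument, based on character sums. Together the two arguments determine exactly when Theorem \ref{old} holds with no regularity hypothesis.

\begin{thm}\label{main}
Let $K$ be any field and $n\ge1$, with $(n,|K|)\neq(2,2)$. Every map $F:\M_n(K)\to\M_n(K)$ which vanishes at $0$ and satisfies \eqref{one} for all $x,y$ is standard. On $\M_2(\F_2)$ this fails even for linear maps.
\end{thm}

Over $\C$ the spectral hypothesis can be weakened as well. Maps preserving the spectral radius of differences were described by Bhatia, \v{S}emrl and Sourour \cite{BSS} under surjectivity, and in \cite[Theorem 1.6]{CRe} under a $\mathcal C^1$ hypothesis. Put $|\sigma|(x)=\{|\lambda|:\lambda\in\sigma(x)\}$. Both their condition and \eqref{one} imply
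\begin{equation}\label{mod}
|\sigma|(F(x)-F(y))\cap|\sigma|(x-y)\neq\varnothing .
\end{equation}
The next theorem therefore covers these two results, as well as Theorem \ref{old} and its $\mathcal C^1$ version. A bar denotes entrywise conjugation.

\begin{thm}\label{moduli}
Let $S\subseteq\M_n$ be a set on which no nonzero polynomial in the real and imaginary parts of the entries vanishes identically. If $F:S\to\M_n$ is any map satisfying \eqref{mod} for all $x,y\in S$, then $F$ or $\overline F$ has the form $x\mapsto\gamma J(x)+c$, with $J$ standard, $|\gamma|=1$ and $c\in\M_n$.
\end{thm}

Finally, we return to Banach algebras.

\begin{thm}\label{banach}
Let $\A$ be a complex unital Banach algebra which has a subalgebra containing $1$ and isomorphic to $\M_{k_1}\oplus\dots\oplus\M_{k_r}$, with all $k_j\ge n$. Let $F:\A\to\M_n$ be any map which vanishes at $0$ and satisfies \eqref{mod} for all $x,y$. Then, for some $\gamma$ of modulus one, $\gamma^{-1}F$ or $\gamma^{-1}\overline F$ is a morphism or an antimorphism of $\A$ onto $\M_n$. If \eqref{one} holds, then $F$ itself is a morphism or an antimorphism.
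\end{thm}

One may take $\A=\M_n(\B)$ for any unital Banach algebra $\B$. For $n=1$ there is no restriction on $\A$. We then recover the Kowalski--S\l odkowski theorem, which is used in the proof, and its spherical version due to Li, Peralta, Wang and Wang \cite{LPWW} and Oi \cite{Oi}. For the following algebras, which include all von Neumann algebras, we obtain a necessary and sufficient condition.

\begin{cor}\label{rr0}
Let $\A$ be a unital $C^*$-algebra of real rank zero or a finite-dimensional complex unital algebra. The following are equivalent:

{\rm(i)} every $F:\A\to\M_n$ which vanishes at $0$ and satisfies \eqref{one} is a morphism or an antimorphism;

{\rm(ii)} there is no unital morphism $\A\to\M_k$ with $1\le k<n$.
\end{cor}

We do not know whether (ii) implies (i) for every unital Banach algebra.

\section{Proof of Lemma \ref{branch}}

\begin{proof}[Proof of Lemma \ref{branch}]
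Let $\mathfrak a\subseteq K[x,a]$ be the ideal of polynomials vanishing on $\Gamma$, where $x$ and $a$ are the coordinates on $K^N$ and $K^M$. Since $\mathfrak a\cap K[x]=0$, it generates a proper ideal of $K(x)[a]$. By the Nullstellensatz there is a tuple $\alpha$, algebraic over $K(x)$, with $f(x,\alpha)=0$ for all $f\in\mathfrak a$.

Choose $e$ such that the $\alpha_j$ are separable over $K(\xi)$, where $\xi_i=x_i^{1/e}$. In characteristic zero take $e=1$. In characteristic $p$ a large power of $p$ works, because the union of these fields is perfect. Let $\theta$ be a primitive element of $K(\xi,\alpha)$ over $K(\xi)$, with minimal polynomial $g$, and write $\alpha_j=g_j(\theta)$ with $g_j\in K(\xi)[t]$. Pick $\xi_0\in K^N$ at which the coefficients of $g$ and of all $g_j$ are defined and the discriminant of $g$ is nonzero.

After the substitution $\xi=\xi_0+z$ these coefficients lie in $K[[z]]$, and $g$ has a root in $K[[z]]$ by Hensel's lemma. This embeds $K(\xi,\alpha)$ in the fraction field of $K[[z]]$. The image $s(z)$ of $(x,\alpha)$ has the required form, and every $f\in\mathfrak a$ vanishes at $s(z)$.

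For $v\in\Gamma$ we have $R(\,\cdot-v)\in\mathfrak a$, so $R(s(z)-v)=0$. The coefficients of the series $R(s(z)-v)$ are thus polynomials in $v$ which belong to $\mathfrak a$. Hence they vanish at $v=s(w)$.
\end{proof}

Two more lemmas are needed to identify the series $\varphi$. The first is an algebraic counterpart of the local irreducibility of the spectrum found by Costara and Ransford \cite{CRa}.

\begin{lem}\label{irr}
Let $P\in K[z,t]$ be irreducible, monic in $t$, and homogeneous when the $z_i$ have weight $1$ and $t$ has some positive weight. Then $P$ is irreducible over the fraction field of $K[[z]]$.
\end{lem}

\begin{proof}
Otherwise, as $K[[z]]$ is integrally closed, $P=P_1P_2$ with $P_i\in K[[z]][t]$ monic of positive degree. Since $P(0,t)$ is a power of $t$, both $P_i$ vanish at the origin. Their parts of lowest weight are then nonconstant polynomials with product $P$, a contradiction.
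\end{proof}

Let $s_2(a)$ be the coefficient of $t^{n-2}$ in $P_a$, with $s_2=0$ if $n=1$. Over any commutative ring,
\begin{equation}\label{pol}
\Tr(ab)=\Tr(a)\Tr(b)+s_2(a-b)-s_2(a)-s_2(b).
\end{equation}
So $P_a$, $P_b$ and $P_{a-b}$ determine $\Tr(ab)$. We use the trace form to obtain linearity, as is done in \cite{CRe,Co,DHKQ}. We also use Dieudonn\'e's theorem \cite{Di}: a linear bijection of $\M_n(K)$ preserving the set of singular matrices has the form $x\mapsto uxv$ or $x\mapsto ux^tv$. If it preserves the trace as well, then $vu=I$ and it is standard.

\begin{lem}\label{lin}
Let $X(z)$ be an $n\times n$ matrix whose entries are the $e$-th powers of $n^2$ distinct variables among $z_1,\dots,z_N$. If $\varphi\in\M_n(K[[z]])$ satisfies $\varphi(0)=0$ and $P_{\varphi(z)-\varphi(w)}=P_{X(z)-X(w)}$, then $\varphi(z)=J(X(z))$ for a standard map $J$ on $\M_n(K)$.
\end{lem}

\begin{proof}
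Setting $w=0$ gives $P_{\varphi(z)}=P_{X(z)}$. By \eqref{pol},
\[
\Tr(\varphi(z)\varphi(w))=\Tr(X(z)X(w)).
\]
Let $J$ be the linear map sending the matrix unit $e_{ij}$ to the coefficient in $\varphi$ of the monomial $X(z)_{ij}$. Comparing coefficients, we see that $J$ preserves the trace form, so it is bijective. Every other coefficient of $\varphi$ is orthogonal to the range of $J$, hence zero. Thus $\varphi=J(X)$. It follows that $J$ preserves characteristic polynomials, and so it is standard.
\end{proof}

\section{Proofs for the case of infinite fields}

The characteristic polynomial of a generic matrix is separable. It is also irreducible, since the determinant is.

\begin{proof}[Proof of Theorem \ref{dense}]
Suppose first that $K$ is algebraically closed. Apply Lemma \ref{branch} to the graph of $F$ and the resultant $R(x,a)=\Res(P_x,P_a)$. We get $s(z)=(x_0+X(z),a_0+\varphi(z))$ with $X(z)=(z_{ij}^e)$.

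A separable irreducible polynomial stays irreducible over a purely inseparable extension. Hence $P_{X(z)}$ is irreducible, and so is $P_{X(z)-X(w)}=P_{X(z-w)}$. By Lemma \ref{irr}, the latter is irreducible over the fraction field of $K[[z,w]]$. By \eqref{br} it has a common root with $P_{\varphi(z)-\varphi(w)}$, so the two polynomials are equal. Lemma \ref{lin} gives $\varphi=J(X)$ with $J$ standard.

Put $c=a_0-J(x_0)$. Fix $y\in S$ and let $d=J(y)+c-F(y)$. The second equation of \eqref{br}, for $v=(y,F(y))$, is now a polynomial identity. Since $h=x_0+X(z)-y$ takes every value in $\M_n(K)$, it says that
\[
\Res(P_h,P_{J(h)+d})=0\qquad(h\in\M_n(K)).
\]
By irreducibility, $P_{J(h)+d}=P_h$ for all $h$. In particular $P_d=t^n$. Then \eqref{pol} gives $\Tr(dJ(h))=0$ for all $h$, so $d=0$.

For an arbitrary infinite $K$, the set $S$ is still Zariski dense over the algebraic closure $\overline K$, as one sees by expanding coefficients in a basis of $\overline K$ over $K$. So $F=J+c$ with $J$ standard over $\overline K$. Differences of elements of $S$ span $\M_n(K)$. Hence $J$ restricts to a linear bijection of $\M_n(K)$, which is standard by Dieudonn\'e's theorem, and $c\in\M_n(K)$.
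\end{proof}

Taking $S=\M_n(K)$ proves Theorem \ref{main} for infinite fields.

\section{Proofs for the case of finite fields}

In this section $K=\F_q$, and $F:\M_n(K)\to\M_n(K)$ vanishes at $0$ and satisfies \eqref{one}. The case $n=1$ is trivial. Let $\I$ be the set of matrices with irreducible characteristic polynomial. Each monic irreducible polynomial of degree $n$ gives one conjugacy class $C\subseteq\I$, of size $|GL_n(K)|/(q^n-1)$. The letter $C$ will always denote such a class. By \eqref{one},
\begin{equation}\label{class}
x-y\in C\iff F(x)-F(y)\in C .
\end{equation}

Assume until further notice that $n\ge3$. At most $q^{n-2}$ elements of $\F_{q^n}$ lie in a proper subfield containing $K$. Therefore every element of $K$ is the trace of a matrix in $\I$, and
\begin{equation}\label{size}
|\I|>(1-q^{-2})\,|GL_n(K)|/n .
\end{equation}
Let $\N$ be the conjugacy class of nilpotent matrices of rank one. It additively generates the space $\sln$ of matrices of trace zero.

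\begin{lem}\label{group}
An additive subgroup of $\M_n(K)$ which is invariant under conjugation and contains a nonscalar matrix contains $\sln$. If $C+d\subseteq C$, then $d$ is scalar. The map $F$ is bijective, and $x-y\in\sln$ implies $F(x)-F(y)\in\sln$.
\end{lem}

\begin{proof}
Let $x$ be a nonscalar element of the subgroup and $v\ne0$ a vector which is not an eigenvector of $x$. Choose independent row vectors $\eta,\eta'$ annihilating $v$, with $\eta xv\ne0$, and put $a=v\eta$, $b=v\eta'$. Writing $\Delta_ax=(I+a)x(I+a)^{-1}-x$, we have $\Delta_b\Delta_ax=-axb-bxa\in\N$. This proves the first assertion. The second follows, since the group of all $d$ with $C+d=C$ does not contain $\sln$.

If $F(x)=F(x')$, then \eqref{class} gives $C+(x'-x)\subseteq C$. So $x'-x$ is scalar, and it is zero by \eqref{one}. Finally, $\Tr F(x)-\Tr x$ is invariant under translation by elements of $\I$, hence by those of $\sln$.
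\end{proof}

Fix a nontrivial additive character $\psi$ of $K$ and put
\[
m_C(\xi)=\frac1{|C|}\sum_{h\in C}\psi(\Tr\xi h).
\]
Sums of this kind were studied by Springer \cite{Sp}. We give a direct proof of the special case of his formula that we need.

\begin{lem}\label{sum}
Let $k=\dim\ker\xi\ge1$. Then $m_C(\xi)=\prod_{i=k}^{n-1}(1-q^i)^{-1}$ if $\xi$ is nilpotent, and $m_C(\xi)=0$ otherwise.
\end{lem}

\begin{proof}
For $v\ne0$, let $\mu(\xi,v)$ be the mean of $\psi(\Tr\xi h)$ over all $h$ having $v$ as a cyclic vector. This set of matrices is stable under adding any $v\eta$, so $\mu(\xi,v)=0$ unless $\xi v=0$. Suppose $\xi v=0$. In a basis beginning with $v$, write
\[
\xi=\begin{pmatrix}0&\theta\\0&\xi'\end{pmatrix},\qquad
h=\begin{pmatrix}\alpha&\beta\\w&h'\end{pmatrix},\qquad
\Tr\xi h=\theta w+\Tr\xi'h'.
\]
The vector $v$ is cyclic for $h$ exactly when $w$ is cyclic for $h'$. For each such pair $(w,h')$, the formula $P_h=(t-\alpha)P_{h'}-\beta\operatorname{adj}(tI-h')w$ is a bijection from first rows $(\alpha,\beta)$ to monic polynomials of degree $n$. Since $v$ is cyclic for every $h\in C$, we obtain
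\[
m_C(\xi)=\mu(\xi,v)=\frac1{q^{n-1}-1}\sum_{0\ne w\in\ker\xi'}\psi(\theta w)\,\mu(\xi',w).
\]
We argue by induction on the size of the matrices, size one being trivial. If $\xi$ is not nilpotent, neither is $\xi'$, and the sum is zero. Let $\xi$ be nilpotent. If $\theta$ vanishes on $\ker\xi'$, then $\dim\ker\xi'=k-1$ and the numbers $\psi(\theta w)$ add up to $q^{k-1}-1$. Otherwise $\dim\ker\xi'=k$ and they add up to $-1$. Both cases give the stated value.
\end{proof}

Put $M=q^{n-1}-1$ and $\Xi=\{\xi:m_C(\xi)=-1/M\text{ for every }C\}$. This set is invariant under conjugation.

\begin{lem}\label{level}
We have $\N\subseteq\Xi$, and the elements of $\Xi\setminus\N$ have no eigenvalue in $K$. If $n\ge4$, then $\Xi=\N$.
\end{lem}

\begin{proof}
Lemma \ref{sum} gives $\N\subseteq\Xi$. Let $\xi\in\Xi$ have an eigenvalue $\lambda\in K$. If $C$ has trace $\tau$, then $m_C(\xi)=\psi(\lambda\tau)m_C(\xi-\lambda I)$, and the last factor does not depend on $C$. As $\tau$ is arbitrary, $\lambda=0$. Lemma \ref{sum} then forces $\xi\in\N$.

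Now let $n\ge4$ and $\xi\in\Xi\setminus\N$. Parseval's identity for the indicator function of $\I$, restricted to the frequencies in $\{0\}\cup\Xi$, gives
\begin{equation}\label{pars}
M^2+|\Xi|\le M^2q^{n^2}/|\I| .
\end{equation}
Write $|GL_n(K)|=cq^{n^2}$. Then $c>0.288$, and $c>0.56$ if $q\ge3$. If the commutant of $\xi$ has dimension $\delta$, the class of $\xi$ has more than $cq^{n^2-\delta}$ elements. So \eqref{size} and \eqref{pars} give
\begin{equation}\label{est}
q^{n^2-\delta}<17nM^2,\qquad\text{and}\qquad q^{n^2-\delta}<4nM^2\quad\text{if }q\ge3 .
\end{equation}
No eigenvalue of $\xi$ lies in $K$, so each has multiplicity at most $n/2$, and $\delta\le n^2/2$. Then \eqref{est} gives $2^{(n-2)^2/2}<17n$, whence $n\le5$. If $n=5$, then $P_\xi$ is squarefree and $\delta=5$, contradicting \eqref{est}. If $n=4$ and $\delta=4$, we get $q^{12}<68(q^3-1)^2$, which is also false.

In the remaining case $n=4$, the minimal polynomial of $\xi$ is an irreducible quadratic, and $\delta=8$. Here \eqref{est} gives $q\le3$. If $q=2$, then $\xi$ is conjugate to $\xi+I$, so $m_C(\xi)=0$ for $C$ of trace $1$, a contradiction. If $q=3$, the class of $\xi$ has $|GL_4(\F_3)|/|GL_2(\F_9)|=4212$ elements, $|\N|=1040$ and $|\I|=18\cdot303264$. The left side of \eqref{pars} is then at least $5928$, while the right side is less than $5331$.
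\end{proof}

\begin{lem}\label{adj}
If $x-y\in\N$, then $F(x)-F(y)\in\N$.
\end{lem}

\begin{proof}
Consider complex functions $f$ on $\M_n(K)$. By \eqref{class} and Lemma \ref{group}, the operator $f\mapsto f\circ F$ is unitary and commutes with each averaging operator $f\mapsto|C|^{-1}\sum_{h\in C}f(\,\cdot+h)$. The character $\psi(\Tr\xi\,\cdot\,)$ is an eigenvector of the latter with eigenvalue $m_C(\xi)$. So composition with $F$ commutes with the orthogonal projection onto the joint eigenspace spanned by the characters with $\xi\in\Xi$. In terms of the matrix of this projection,
\begin{equation}\label{ker}
\Phi(F(x)-F(y))=\Phi(x-y),\qquad\text{where }\Phi(d)=\sum_{\xi\in\Xi}\psi(\Tr\xi d).
\end{equation}
Put $[k]=(q^k-1)/(q-1)$, and let $\ell(d)$ be the number of $d$-invariant lines in $K^n$. Grouping the elements of $\N$ by their range gives
\[
\sum_{\xi\in\N}\psi(\Tr\xi d)=q^{n-1}\ell(d)-[n].
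\]
Let $x-y\in\N$ and $d=F(x)-F(y)$. By \eqref{one} and Lemma \ref{group}, $d$ is singular, nonzero and of trace zero.

If $\Xi=\N$, then \eqref{ker} gives $\ell(d)=[n-1]>q[n-2]$. So $d$ has an eigenspace of dimension $n-1$ and no other eigenvalue in $K$. Since $d$ is singular, $d\in\N$.

Otherwise $n=3$, and $\Xi\setminus\N$ is a union of $j\ge1$ classes $C$, each of size $q^3(q^2-1)(q-1)$. By Lemma \ref{sum}, the function $(\Phi+[3])/q^2$ equals $q+1-jq(q-1)$ on $\N$, equals $1+jq$ on nilpotents of rank two, and equals $\ell$ on singular matrices which are not nilpotent. The first value is at most $1$, with equality only if $q=2$. So $d\notin\N$ would force $q=2$, $d$ not nilpotent and $\ell(d)=1$. But then $P_d=t(t+1)^2$ and $\ell(d)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for finite $K$ and $n\ge3$]
We study maximal cliques, as in Hua's geometry of matrices. For a line or hyperplane $W\subseteq K^n$, let
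\[
H_W=\{a:aK^n\subseteq W,\ aW=0\}.
\]
This is a subspace of dimension $n-1$ contained in $\N\cup\{0\}$. For $W\ne W'$, the space $H_W\cap H_{W'}$ is one-dimensional if $W$ and $W'$ are incident, and zero otherwise. A family of rank-one matrices whose pairwise differences have rank one has a common range or a common kernel. By Lemma \ref{adj} and injectivity,
\[
F(x+H_W)=F(x)+H_{\kappa_x(W)},
\]
where $\kappa_x$ is an automorphism of the incidence graph of lines and hyperplanes. This graph is connected and bipartite, so $\kappa_x$ either preserves or interchanges the two types. If $x-y\in\N$, then $\kappa_x(W)=\kappa_y(W)$ whenever $x-y\in H_W$. Hence the same alternative holds for all $x\in\sln$. Transposing the values of $F$ if necessary, we assume that types are preserved.

We claim that $\kappa_x$ does not depend on $x\in\sln$. By Lemma \ref{group}, it suffices to compare $x,y\in\sln$ with $x-y\in\I$. Suppose that $W_1=\kappa_x(W)$ and $W_2=\kappa_y(W)$ differ for some line $W$. Choose a hyperplane $V$ containing $W_2$ but not $W_1$, and put $h=F(x)-F(y)$. Since $K^n=W_1\oplus V$, there is $a\in H_{W_1}$ with $(h+a)V\subseteq V$. Write $F(x)+a=F(x+a_0)$ with $a_0\in H_W$. Then $F(x+a_0)-F(y+a_0)$ lies in $h+a+H_{W_2}$, so it leaves $V$ invariant. This contradicts \eqref{class}. Thus $\kappa_x$ and $\kappa_y$ agree on lines, and therefore on hyperplanes.

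By the fundamental theorem of projective geometry, the common map $\kappa_x$ is induced by a semilinear bijection $g$ of $K^n$. Put $G(x)=g^{-1}F(x)g$. For $a\in\N$, the line $Ka$ is the intersection of two spaces $H_W$, so
\[
G(x+a)-G(x)=\rho(x,a)a\qquad(x\in\sln,\ a\in\N)
\]
for some scalars $\rho(x,a)$. For independent $a,b\in H_W$, the relation $G(x+a)-G(x+b)\in K(a-b)$ gives $\rho(x,a)=\rho(x,b)$. Hence $\rho(x,\cdot)$ is constant on each $H_W\setminus\{0\}$, and by connectedness on $\N$. As $\rho(x,a)=\rho(x+a,-a)$, the function $\rho$ is constant. After composing $F$ with a standard map we therefore have
\[
F(x)=sx^\vartheta\qquad(x\in\sln),
\]
where $s\in K^*$ and $\vartheta$ is an automorphism of $K$, applied entrywise.

The function $t\mapsto t^n-t$ is not injective on $K$, so it omits a value $c\ne0$. For $\mu\in K^*$, the polynomial $t^n-\mu^{n-1}t-c\mu^n$ has no root in $K$. If $x\in\sln$ is its companion matrix, then
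\[
P_{F(x)}=t^n-s^{n-1}(\mu^{n-1})^\vartheta t-s^n(c\mu^n)^\vartheta .
\]
The difference $P_{F(x)}-P_x$ has degree at most one and, by \eqref{one}, a root outside $K$. So it is zero, and dividing the last two coefficients gives $s(c\mu)^\vartheta=c\mu$. Since $\mu$ is arbitrary, $s=1$ and $\vartheta$ is the identity.

Thus $F$ is the identity on $\sln$. Take any $y$ and put $d=F(y)-y$. If $\Tr h=\Tr y$, then \eqref{one} for the pair $y$, $y-h$ shows that $h$ and $h+d$ have a common eigenvalue. Lemma \ref{group}, applied to a class $C$ of trace $\Tr y$, gives $d=\lambda I$. Choose $k\in\{2,3\}$ prime to $q$ and take $h=h_0\oplus0$, where $h_0\in\M_k(K)$ has trace $\Tr y$ and irreducible characteristic polynomial. If $\lambda\ne0$, then $h_0$ and $h_0+\lambda I$ have different traces, and the spectra of $h$ and $h+d$ are disjoint. Hence $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for finite $K$ and $n=2$]
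Let $q\ge3$. The additive group generated by $\I$ is a subspace containing $I$. We claim that it is $\M_2(K)$. Otherwise some $\xi\ne0$ of trace zero is orthogonal to $\I$ for the trace form. Since some element of $\I$ has nonzero trace, $\xi$ is not scalar, and we may assume $\xi=\left(\begin{smallmatrix}0&\beta\\1&0\end{smallmatrix}\right)$. Testing against companion matrices shows that every monic irreducible quadratic has constant term $\beta$. This is impossible, because the norm of $\F_{q^2}$ takes each value in $K^*$ exactly $q+1$ times, and at most twice on $K$.

By the claim and \eqref{class}, $F$ preserves the trace. Two $2\times2$ matrices with the same trace and a common eigenvalue have the same characteristic polynomial. So \eqref{pol} gives $\Tr(F(x)F(y))=\Tr(xy)$. It follows that the $F(e_{ij})$ form a basis, and then that $F$ is a linear bijection. It is standard by Dieudonn\'e's theorem.

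For $q=2$, identify $\M_2(\F_2)$ with the maps $x_{a,b}:v\mapsto av+bv^2$ on $\F_4$, where $a,b\in\F_4$. The characteristic polynomial of $x_{a,b}$ is $t^2+(a+a^2)t+a^3+b^3$. If $b\ne0$, the spectrum is therefore $\{a+1\}$ for $a\in\F_2$ and $\{0,1\}$ for $a\notin\F_2$. Fix $\omega\in\F_4\setminus\F_2$ and put $T(x_{a,b})=x_{a+(b+b^2)\omega,\,b}$. This linear map fixes $x_{a,b}$ if $b\in\F_2$. For the other matrices, one of $\sigma(x_{a,b})$ and $\sigma(T(x_{a,b}))$ is $\{0,1\}$ and the other is $\{0\}$ or $\{1\}$. So $T$ satisfies \eqref{one} and is not standard.
\end{proof}

\section{Proofs for the case of moduli}

Theorem \ref{moduli} is the case $\D=\M_n$ of the following lemma. For $x\in\D$, we denote by $x_j$ its $j$-th component.

\begin{lem}\label{blocks}
Let $\D=\M_{k_1}\oplus\dots\oplus\M_{k_r}$ with all $k_j\ge n$, and let $S$ be Zariski dense in the real vector space $\D$. If $F:S\to\M_n$ satisfies \eqref{mod}, then $k_j=n$ for some $j$, and $F$ or $\overline F$ has the form $x\mapsto\gamma J(x_j)+c$, with $J$ standard and $|\gamma|=1$.
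\end{lem}

\begin{proof}
The set $\Gamma=\{(x,\overline x,F(x),\overline{F(x)}):x\in S\}$ has Zariski dense projection on the complex space $\D^2$. If $\lambda\in\sigma(a)$, then $|\lambda|^2\in\sigma(a\otimes\overline a)$. So Lemma \ref{branch} applies to $\Gamma$ and
\[
R(h,h',a,a')=\prod_{j=1}^r\Res\bigl(P_{h_j\otimes h'_j},P_{a\otimes a'}\bigr).
\]
Each $P_{h_j\otimes h_j'}$ is an irreducible polynomial in $(h_j,h_j',t)$. Indeed, its roots in $t$ are generically simple, and its zero set is the image of the product of two irreducible hypersurfaces $\{P_{h_j}(\lambda)=0\}\times\{P_{h_j'}(\lambda')=0\}$ under $t=\lambda\lambda'$.

Lemma \ref{branch} gives matrices of power series $\varphi,\varphi'$ in $z=(x,x')\in\D^2$, vanishing at $0$. With $w=(y,y')$ and $\mathcal O=\C[[z,w]]$, put $a=\varphi(z)-\varphi(w)$ and $a'=\varphi'(z)-\varphi'(w)$. Since $\mathcal O$ is a domain, one factor of $R(s(z)-s(w))$ vanishes, say the $j$-th. Put $b=x_j-y_j$ and $b'=x'_j-y'_j$. By Lemma \ref{irr}, $P_{b\otimes b'}$ divides $P_{a\otimes a'}$. Hence $k_j=n$ and these polynomials are equal. In particular,
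\begin{equation}\label{tens}
\Tr(a^m)\Tr(a'^m)=\Tr(b^m)\Tr(b'^m)\qquad(m\ge1).
\end{equation}
Replacing $F$ by $\overline F$ interchanges $a$ and $a'$. We claim that, after doing so if necessary, there is a nonzero $\gamma\in\mathcal O$ with
\begin{equation}\label{gam}
\Tr(a^m)=\gamma^m\Tr(b^m),\qquad\gamma^m\Tr(a'^m)=\Tr(b'^m)\qquad(m\ge1).
\end{equation}

For $n=1$ this holds because the prime element $b$ divides $a$ or $a'$. Let $n\ge2$, and let $\lambda_i,\lambda_i',\mu_i,\mu_i'$ be the eigenvalues of $b,b',a,a'$ in an algebraic closure of the fraction field of $\mathcal O$. The $\lambda_i$ and $\lambda'_k$ are algebraically independent over $\C$, and the products $\mu_i\mu_k'$ are a rearrangement of the $n^2$ distinct entries of the array $(\lambda_i\lambda_k')$. The quotient of two entries lying in different rows and different columns determines both entries. On the other hand, for $i\ne l$, the number $\mu_i/\mu_l$ is a quotient of two entries in at least $n$ ways. So any two of $\mu_1\mu_1',\dots,\mu_n\mu_1'$ share a row or a column, and therefore they fill one row or one column. Thus the eigenvalues of $a$ are proportional to those of $b$ or to those of $b'$. Together with \eqref{tens} this gives \eqref{gam}, possibly after the interchange, with $\gamma=\Tr a/\Tr b$. Moreover $(\Tr a)^n\det b=(\Tr b)^n\det a$. The prime element $\Tr b$ does not divide $\det b$, so $\gamma\in\mathcal O$.

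Now $\gamma\Tr a'=\Tr b'$ is prime and $\Tr a'$ is not a unit, so $\gamma$ is a unit. Setting $y=x$ in $\Tr a=\gamma\Tr b$ shows that $\Tr\varphi$ does not involve $x'$. Hence $\gamma$ does not involve $x',y'$. In the same way $\gamma^{-1}$ does not involve $x,y$. So $\gamma\in\C^*$. By \eqref{gam} and Lemma \ref{lin},
\[
\varphi=\gamma J(x_j),\qquad\varphi'=\gamma^{-1}J'(x_j')
\]
with $J$ and $J'$ standard.

The second equation of \eqref{br} now provides constant matrices $c,c'$ with the following property. For $v\in S$ put
\[
d=\gamma J(v_j)+c-F(v),\qquad d'=\gamma^{-1}J'(\overline{v_j})+c'-\overline{F(v)}.
\]
Then $R(h,h',\gamma J(h_j)+d,\gamma^{-1}J'(h'_j)+d')=0$ for all $h,h'\in\D$. One factor, say the $i$-th, vanishes identically. By irreducibility the two characteristic polynomials in it are equal, so
\[
\Tr\bigl((\gamma J(h_j)+d)^2\bigr)\Tr\bigl((\gamma^{-1}J'(h'_j)+d')^2\bigr)=\Tr(h_i^2)\Tr(h_i'^2).
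\]
Factors of a nonzero homogeneous polynomial are homogeneous. Both factors on the left have nonzero quadratic part, so their linear parts vanish, and $d=d'=0$. Finally, $\overline{\Tr d}=\Tr d'$ shows that $(\overline\gamma-\gamma^{-1})\overline{\Tr v_j}$ is constant on $S$. Hence $|\gamma|=1$.
\end{proof}

\section{Proofs for the case of Banach algebras}

We use the following fact twice. If $p$ is an idempotent in a unital Banach algebra $\A$ and $pxp$ is invertible in $p\A p$, then $x+t(1-p)$ is invertible for large $t$. Indeed, its Schur complement is $t(1-p)$ plus a fixed element.

\begin{proof}[Proof of Theorem \ref{banach}]
Let $\D$ be the given subalgebra, and note that $\sigma_\A(a)\subseteq\sigma_\D(a)$ for $a\in\D$. By Lemma \ref{blocks}, for every $x\in\A$ we have
\[
F(x+a)=F(x)+\Lambda_x(a)\qquad(a\in\D),
\]
where $\Lambda_x$ is real-linear and of the form described there. Apply \eqref{mod} to $x+ta$ and $y+tb$, divide by $t$ and let $t\to+\infty$. As the noninvertible elements form a closed set, $|\sigma|(\Lambda_x(a)-\Lambda_y(b))$ meets $|\sigma|(a-b)$ for all $a,b\in\D$. So the map equal to $\Lambda_x$ on the unit ball of $\D$ and to $\Lambda_y$ elsewhere satisfies \eqref{mod}. It is real-affine by Lemma \ref{blocks}, whence $\Lambda_x=\Lambda_y$. After renumbering the blocks and composing $F$ with a standard map, a unimodular factor and possibly conjugation, we have $k_1=n$ and
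\[
F(x+a)=F(x)+a_1\qquad(x\in\A,\ a\in\D).
\]
In particular $F$ is onto. We must show that it is a morphism.

Identify the first block of $\D$ with $\M_n$, and let $p$ be its unit. Its matrix units identify $p\A p$ with $\M_n(\B)$, where $\B=e_{11}\A e_{11}$ is a unital Banach algebra. Write $\hat x=pxp$. Given $x,y\in\A$ and a nilpotent $\nu\in\M_n$, put $a=\nu-F(x)+F(y)+t(1-p)\in\D$. Then $F(x+a)-F(y)=\nu$, so by \eqref{mod} the element $x+a-y$ is noninvertible for every $t$. Hence
\begin{equation}\label{nil}
\hat x-\hat y-F(x)+F(y)+\nu\quad\text{is not invertible in }\M_n(\B).
\end{equation}

We claim that $F$ equals the map $\pi(x)=(\chi(\hat x_{ij}))_{i,j}$ for some character $\chi$ of $\B$. If $n=1$, then \eqref{nil} says that $F(x)-F(y)\in\sigma_\B(\hat x-\hat y)$. So $F(x)$ depends only on $\hat x$, and the Kowalski--S\l odkowski theorem proves the claim.

Let $n\ge2$ and $w=\hat x-\hat y-F(x)+F(y)$. Take $\nu=t(e_{12}+\dots+e_{n-1,n})$ in \eqref{nil}. A cyclic permutation of columns turns $\nu$ into $t(I-e_{nn})$ and moves $w_{n1}$ to position $(n,n)$. It follows that $w_{n1}=\Tr(e_{1n}w)$ is not invertible in $\B$. Since \eqref{nil} holds for all nilpotent $\nu$, the same argument applies after conjugating $w$ by any invertible complex matrix. Thus, for every nilpotent $a\in\M_n$ of rank one,
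\[
\Tr(aF(x))-\Tr(aF(y))\in\sigma_\B\bigl(\Tr(a\hat x)-\Tr(a\hat y)\bigr).
\]
The map $x\mapsto\Tr(a\hat x)$ is onto $\B$. As before, we obtain a character $\chi_a$ of $\B$ with $\Tr(aF(x))=\chi_a(\Tr(a\hat x))$. In particular,
\[
\Tr(aF(bm))=\chi_a(b)\Tr(am)\qquad(b\in\B,\ m\in\M_n).
\]
For $g\in\M_n$ and $a(\zeta)=e^{\zeta g}ae^{-\zeta g}$, this shows that $\zeta\mapsto\chi_{a(\zeta)}(b)$ is entire. It is bounded by $\|b\|$, hence constant. Every invertible matrix is an exponential, so $\chi=\chi_a$ does not depend on $a$. Since the matrices $a$ span those of trace zero,
\[
F(x)=\pi(x)+f(x)I
\]
for some $f:\A\to\C$ with $f(0)=0$.

The function $f$ is invariant under translation by $\M_n$. If $\pi(z)=0$ and $\delta=f(x+z)-f(x)$, then \eqref{nil} says that $\hat z-\delta I+\nu$ is not invertible. When $\hat z=0$ this gives $\delta=0$. Next let $z=be$, with $\chi(b)=0$ and $e\in\M_n$ an idempotent of rank one. In a basis where $e=e_{11}$, take $\nu=\delta\left(\begin{smallmatrix}-1&1\\-1&1\end{smallmatrix}\right)\oplus0$. Then
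\[
\hat z-\delta I+\nu=\begin{pmatrix}b-2\delta&\delta\\-\delta&0\end{pmatrix}\oplus(-\delta I_{n-2}),
\]
and again $\delta=0$. These three kinds of translations generate the additive group of $\A$. So $f=0$, which proves the claim.

For multiplicativity, note that
\[
\pi(xy)=\pi(x)\pi(y)+\pi(px(1-p)yp).
\]
It remains to show that $\pi(uv)=0$ for $u\in p\A(1-p)$ and $v\in(1-p)\A p$. For invertible $m\in\M_n$, the element $(m+1-p)(1+u)(1+v)$ is invertible. By \eqref{mod}, its image $m(I+\pi(uv))$ is not nilpotent. Every singular matrix becomes nilpotent on multiplication by a suitable invertible matrix, so $I+\pi(uv)$ is invertible. Replacing $u$ by $m'u$, we see that $I+m'\pi(uv)$ is invertible for every $m'\in\M_n$. Hence $\pi(uv)=0$.

Finally, if the original map satisfies \eqref{one}, then $F(\lambda1)$ has the eigenvalue $\lambda$ for every $\lambda\in\C$. This excludes conjugation and forces $\gamma=1$.
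\end{proof}

\begin{proof}[Proof of Corollary \ref{rr0}]
If $\pi:\A\to\M_k$ is a unital morphism with $k<n$, then $F(x)=\pi(x)\oplus\|x\|I_{n-k}$ satisfies \eqref{one} and is not additive. So (i) implies (ii).

Assume (ii). Perera and R\o rdam \cite{PR} proved that a unital $C^*$-algebra of real rank zero with no representation of dimension less than $n$ admits a unital $*$-homomorphism from some $\M_{k_1}\oplus\dots\oplus\M_{k_r}$ with all $k_j\ge n$. Its image is a subalgebra of the same kind. In the finite-dimensional case, Wedderburn's principal theorem gives a unital subalgebra isomorphic to $\A/\operatorname{rad}\A$, whose blocks have size at least $n$ by (ii). In both cases Theorem \ref{banach} applies.
\end{proof}

\end{document}
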